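\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{defn}{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact energies of grain boundaries with point defects in patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study grain boundaries in stripe patterns whose wavevector is a director field, with no assumption on the symmetry, the period or the location of the defects. For the regularized Cross--Newell energy we prove that the knee is a global minimizer up to a half-angle of $30^\circ$ and is not one from $33^\circ$ on, and we find the exact energy of the perpendicular boundary. When the strain $1-|k|^2$ is replaced by $-\log|k|^2$, we obtain a closed formula for the energy of every grain boundary, symmetric or not. The critical angle is then exactly $30^\circ$. Beyond it the least energy is approached by chains of convex and concave disclinations whose spacing tends to infinity, and it is not attained. The same formula gives the Cross--Newell energy of every boundary within a factor $4/3$.
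\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the cost of joining two patches of a stripe pattern, and with the point defects that appear when this is done in the cheapest way. We begin with a short account of the background.

Far from threshold, a pattern such as an array of convection rolls is described locally by a function $\cos\theta$ of a phase $\theta$. Its wavevector $k=\nabla\theta$ has a preferred length, which we take to be one, and no preferred direction. The modulation theory of Cross and Newell \cite{CN,EINP} leads to the \emph{regularized Cross--Newell energy}
\begin{equation}\label{eq:rcn}
\int (\Delta\theta)^2+(1-|\nabla\theta|^2)^2 ,
\end{equation}
also known as the Aviles--Giga energy \cite{AG}. Among single-valued phases, the cheapest transition across the $x$-axis between the wavevectors $(\cos\alpha,\pm\sin\alpha)$ is one-dimensional for every $\alpha$ \cite{JK}. This is the \emph{knee}, and it costs $\frac83\sin^3\alpha$ per unit length.

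In experiments and in simulations of the Swift--Hohenberg equation, a sharp knee breaks up into a \emph{zipper} of convex and concave disclinations \cite{EINP2,LS,NV}. The explanation proposed in \cite{EINP2} is that $\theta$ and $-\theta$ give the same pattern, so that \eqref{eq:rcn} should be minimized over \emph{director fields} $\pm k$. Ercolani and Venkataramani \cite{EV} proved that this does change the minimizers. They considered fields that are symmetric about the axis and have one pair of disclinations, on the axis, per period $\pi/\cos\alpha$. They showed that the least energy per period stays between two positive constants as $\alpha\to\pi/2$, and their numerics placed the transition between $0.35\pi$ and $0.37\pi$.

Less is known without this ansatz. Venkataramani \cite{V} gave a formulation in $SBV$ and a numerical method. Goldman, Merlet, Pegon and Serfaty \cite{GMPS} proved compactness and classified the states of zero energy. They also report work of Merlet and Serfaty showing that optimal transition layers need not be one-dimensional, and they point out that these layers are difficult to characterize. To our knowledge, the least energy has not been found for any nontrivial boundary, even a shallow knee. The obstacle is that the sharp lower bounds of Jin and Kohn \cite{JK} come from vector fields that are odd in $k$. These are not defined on directors.

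Here we construct an \emph{even} vector field that gives sharp lower bounds. It changes sign under rotation by $60^\circ$, and it is designed to measure exactly the three knees that meet at a concave disclination. We match it with zippers in which many stripes separate neighboring defects. For \eqref{eq:rcn} this locates the transition between $30^\circ$ and $33^\circ$, about half the angle computed in \cite{EV}, and it determines the energy of the perpendicular boundary. The argument applies to a class of energies having \eqref{eq:rcn} at one extreme. At the other extreme, the logarithmic strain, the two bounds agree for \emph{all} pairs of orientations and all directions of the boundary. For \eqref{eq:rcn} itself we obtain only two-sided bounds in the remaining cases.

Several ideas come from earlier work. Lower bounds from vector fields of the form $(-V_p,V_q)$ go back to \cite{JK} and are used in \cite{EV}. Even entropies are used in \cite{GMPS}. Ignat and Monteil \cite{IM} found sharp entropies for squares of solutions of Tricomi-type equations, and our hypothesis on the strain is of that kind; see also \cite{IMo} for general calibrations of single-valued fields. Gluing an entropy from rotated pieces is modeled on the analysis of the cross-tie wall by Alouges, Rivi\`ere and Serfaty \cite{ARS}. Dislocations made of circular layers and parabolic walls are familiar in smectics \cite{WK,AKS}.

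\section{Setup}\label{sec:setup}

We identify $\R^2$ with $\mathbb C$, and write $z=x+iy$ and $k=p+iq$. A dot denotes the real scalar product.

A \emph{strain} is a locally Lipschitz function $w:(0,\infty)\to[0,\infty)$ whose restriction to $(0,1]$ is $C^2$ and which satisfies
\begin{equation}\label{eq:w}
w(1)=0,\quad w'(1^-)=-2,\quad |w''|\le -\frac{w'}{r}\ \text{ on }(0,1],\quad w\ge 2\Big(1-\frac1r\Big)\ \text{ on }[1,\infty).
\end{equation}
We put $w(0)=w(0^+)\in(0,\infty]$. The third condition says that $-rw'$ is nondecreasing and $-w'/r$ is nonincreasing. Hence on $(0,1]$ every strain lies between the two examples
$$
w_{CN}(r)=|1-r^2|,\qquad w_{\log}(r)=|\log r^2| .
$$
The smectic strain $2|1-r|$ is a third example.

A \emph{director field} is a map $k$, defined up to sign at each point, for which $m=k^2/|k|$ belongs to $H^1_{loc}$. Where $m\neq0$, the chain rule defines $\nabla k$ up to the same sign as $k$. Where $m=0$, we put $\nabla k=0$. Then $|\nabla k|\le|\nabla m|\le2|\nabla k|$ and $\det\nabla m=2\det\nabla k$.

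Let $\alpha_\pm\in[0,\pi]$, $k^\pm=e^{\pm i\alpha_\pm}$ and $p_\pm=\cos\alpha_\pm$. We denote by $\mc A_L$ the class of director fields on $\mc S_L=(\R/L\Z)\times\R$ such that $\nabla k$ is symmetric, $|\nabla k|\in L^2(\mc S_L)$, and
$$
\int_{\mc S_L\cap\{|y-Y|<1\}}|m-(k^\pm)^2|\longrightarrow0\quad\text{as }Y\to\pm\infty .
$$
The energy of a field, and the energy per unit length of the grain boundary, are
$$
\mc F[k]=\int_{\mc S_L}(\dv k)^2+w(|k|)^2,\qquad
\gamma(\alpha_+,\alpha_-)=\inf_{L>0}\ \inf_{k\in\mc A_L}\frac{\mc F[k]}{L}.
$$
By Lemma~\ref{lem:det} below, $(\dv k)^2$ may be replaced by $|\nabla k|^2$. For $w=w_{CN}$ this is therefore the periodic cell problem of the functional in \cite{GMPS}, up to a factor $2$. The test functions of \cite{EV}, reflected in the axis, belong to $\mc A_L$ with $L=\pi/\cos\alpha$.

Reflections in the two axes exchange $\alpha_+$ with $\alpha_-$, and replace $\alpha_\pm$ by $\pi-\alpha_\pm$. If $\alpha_++\alpha_-=\pi$, the two directors coincide. So we may assume
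\begin{equation}\label{eq:norm}
0\le\alpha_+\le\alpha_-,\qquad \alpha_++\alpha_-<\pi .
\end{equation}

A knee of half-angle $a$ has $k=\cos a+iq(y)$ with $q'=w(|k|)$. Its energy per unit length is
$$
\kappa(a)=2\int_{-\sin a}^{\sin a}w\Big(\sqrt{\cos^2a+q^2}\Big)\,dq .
$$
In particular $\kappa_{CN}(a)=\frac83\sin^3a$ and $\kappa_{\log}(a)=8(\sin a-a\cos a)$. To state the results, set
\begin{equation}\label{eq:Z}
\tau=\arcsin\frac{p_+-p_-}{2},\qquad
Z(\alpha_+,\alpha_-)=8\cos\tau+4\sum_\pm\Big[\Big(\alpha_\pm\pm\tau-\frac\pi3\Big)\cos\alpha_\pm-\sin\alpha_\pm\Big],
\end{equation}
$$
\Gamma(\alpha_+,\alpha_-)=
\begin{cases}
Z(\alpha_+,\alpha_-)&\text{if }\cos\alpha_-<\sqrt3\sin\alpha_+,\\
Z(\alpha_+,\pi-\alpha_-)+\kappa_{\log}(\alpha_+)&\text{if }\cos\alpha_-\ge\sqrt3\sin\alpha_+ .
\end{cases}
$$

\begin{theorem}[All grain boundaries]\label{thm:log}
Assume \eqref{eq:norm}. If $w=w_{\log}$, then $\gamma=\Gamma$. In particular
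$$
\gamma(\alpha,\alpha)=
\begin{cases}
8(\sin\alpha-\alpha\cos\alpha),&0\le\alpha\le\pi/6,\\
8\big(1-\sin\alpha+(\alpha-\frac\pi3)\cos\alpha\big),&\pi/6\le\alpha<\pi/2,
\end{cases}
$$
and the knee is a minimizer if and only if $\alpha\le\pi/6$. For every strain, including $w_{CN}$, we have $\frac34\Gamma\le\gamma\le\Gamma$.
\end{theorem}

The function $\gamma(\alpha,\alpha)$ is $C^1$ but not $C^2$ at $\pi/6$, so this transition is of second order. In the optimal symmetric zippers, a fraction $\frac2{\sqrt3}\cos\alpha$ of the axis carries a knee of half-angle $\pi/6$. On the rest of the axis the stripes run along it.

\begin{theorem}[The Cross--Newell energy]\label{thm:cn}
Let $w=w_{CN}$.
\begin{enumerate}
\item[(a)] $\gamma(\alpha,\alpha)=\frac83\sin^3\alpha$ for $0\le\alpha\le30^\circ$.
\item[(b)] $\gamma(\alpha,\alpha)<\frac83\sin^3\alpha$ for $33^\circ\le\alpha<90^\circ$.
\item[(c)] The perpendicular boundary has energy $\gamma(0,\frac\pi2)=\frac43-\frac1{\sqrt3}$.
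\item[(d)] As $\epsilon=\cos\alpha\to0$,
$$
2\sqrt3\,\epsilon-O(\epsilon^2)\le\gamma(\alpha,\alpha)\le\Big(\frac2{\sqrt3}+\frac{8\pi}9\Big)\epsilon+O(\epsilon^2).
$$
\end{enumerate}
Parts (a) and (c) hold for every strain, in the form $\gamma(\alpha,\alpha)=\kappa(\alpha)$ and
\begin{equation}\label{eq:perp}
\gamma\Big(0,\frac\pi2\Big)=\sqrt3\,\kappa\Big(\frac\pi6\Big)+\frac12\int_0^{\pi/6}\frac{\kappa(a)}{\sin^2a}\,da .
\end{equation}
\end{theorem}

Part (d) is the scaling law of \cite{EV} for the unrestricted problem, with explicit constants that are about $3.46$ and $3.95$.

\begin{theorem}[No optimal period]\label{thm:period}
Assume \eqref{eq:norm}. Suppose either that $w=w_{\log}$ and we are not in the case $\alpha_+=\alpha_-\le\pi/6$, or that $w$ is any strain and $(\alpha_+,\alpha_-)=(0,\pi/2)$. Then there are $c,r_1>0$ such that, for all $L$ and all $k\in\mc A_L$,
$$
\mc F[k]\ge L\gamma+c\,\big|\{|k|<r_1\}\big|\qquad\text{and}\qquad \mc F[k]>L\gamma .
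$$
The infimum of $\mc F/L$ over those $k$ that are $H^1_{loc}$ vector fields is strictly larger than $\gamma$.
\end{theorem}

Thus disclinations are needed to approach $\gamma$, yet the area of their cores per unit length must tend to zero.

We construct the test functions in sec.~\ref{sec:upper} and the even vector field in sec.~\ref{sec:lower}. The theorems are deduced in sec.~\ref{sec:exact}.

\section{Upper bound}\label{sec:upper}

We first build a director field of unit length whose phase has kinks along curves, which we call \emph{walls}. We then smooth it. On the two sides of a wall the gradients are $e^{i(\beta\pm a)}$, where $e^{i\beta}$ is tangent to the wall and $a$ is its \emph{half-angle}. Given the sign of the phase, the wall is a \emph{valley} if the phase is the maximum of its two branches, and a \emph{ridge} if it is their minimum.

\subsection{Sharp zippers}\label{sec:sharp}

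Assume \eqref{eq:norm}, let $\tau$ be as in \eqref{eq:Z}, and put $s_\pm=\alpha_\pm\pm\tau$. Fix $\sigma\in(0,\pi/2)$ such that
\begin{equation}\label{eq:cond}
\text{either}\quad \alpha_+>0\ \text{ and }\ s_+>\sigma,\qquad\text{or}\quad\alpha_+=0\ \text{ and }\ \tau\ge\sigma .
\end{equation}
Define $n>0$ by $p_\pm=n\cos\sigma\pm\sin\tau$. The identity $\sin\tau=\sin\frac{\alpha_++\alpha_-}2\sin\frac{\alpha_--\alpha_+}2$ shows that $s_+\le s_-$, strictly if $\tau>0$. Also $\cos\alpha_->-\sin\tau$. Hence $\sigma<s_-<\pi/2$.

We rotate the plane by $\tau$. The boundary then runs along $T=e^{i\tau}$, its normal is $\nu=iT$, and the limiting directors are $e_\pm=e^{\pm is_\pm}$.

For $s\in(-\pi/2,3\pi/2]$, let $\hat s$ be the nearest point of $[\sigma,\pi/2]$, and put
$$
h(re^{is})=r\cos(s-\hat s),\qquad H(x+iy)=h(x+i|y|).
$$
Thus $h$ consists of a fan $h=|z|$ between two plane waves, and $\nabla h=e^{i\hat s}$. The director field $\pm\nabla H$ has a convex disclination at $0$ and a valley of half-angle $\sigma$ on the positive real axis. It is locally Lipschitz elsewhere. We will place a copy of it at each point of $\Z T$ and join neighboring copies along ridges.

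\subsubsection*{The upper ridge}
Consider first the case $\alpha_+>0$. The argument that follows also allows $\tau<0$, which we need for the lower ridge. Let
$$
F(z)=h(z)-h(z-T)-p_+\quad\text{on}\quad U=\{y\ge0\}\cap\big(\{x\le\cos\tau\}\cup\{z\cdot\nu\ge0\}\big),
$$
and let $F_*=h(T)-p_+=\cos\big(\max(\sigma-\tau,0)\big)-\cos\alpha_+$. This is positive by \eqref{eq:cond}.

On $U$ we have $\hat s(z)\le\hat s(z-T)$, so $F_x\ge0$. If $F_x=0$, the two angles agree, and their common value is $\pi/2$ or $\max(\sigma,\tau)$. By homogeneity, $F$ then equals $-n\cos\sigma$ or $F_*$. Hence $F_x>0$ on $\{F=0\}$.

Each horizontal section of $U$ is an interval, and $F=-n\cos\sigma$ for $x\le0$. At the right end of the section, $F\ge F_*$. Indeed, equality holds if this end is at infinity or on the line $\R T$. Otherwise it lies vertically below $T$, where $F_y<0$, and the inequality is strict. It follows that $\{F=0\}$ is a $C^1$ graph over $y\ge0$. This is the \emph{upper ridge}. For $0\le x\le\cos\tau$ we have $F(x,0)=(x-n)\cos\sigma$. Taking $x=\cos\tau$ with $\tau\ge0$ shows that $n<\cos\tau$. So the ridge starts at the point $n$.

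On the half-plane $z\cdot\nu\ge0$ the function $h$ is convex. Since $\sigma<s_+<\pi/2$, it satisfies $h(z)\ge e_+\cdot z$ there, with equality only on $\R_+e_+$. As $e_+\cdot T=p_+$, we get $F<0$ on $\R_+e_+$ and $F>0$ on $T+\R_+e_+$. The rays $\R_+e_-$ and $T+\R_+e_-$ lie outside $U$, except possibly for their initial points. Therefore the ridge stays in the interior of the period cell
$$
D=[0,T]+(\R_+e_+\cup\R_+e_-).
$$

\subsubsection*{The pattern}
The \emph{lower ridge} is obtained by replacing $(\tau,\alpha_+,\alpha_-)$ by $(-\tau,\alpha_-,\alpha_+)$ and reflecting in the real axis. The two ridges form a graph over the $y$-axis which cuts $D$ in two. We define
$$
K=\pm\nabla H(z)\ \text{ to its left},\qquad K=\pm\nabla H(z-T)\ \text{ to its right},
$$
and extend $K$ with period $T$. No jump is created on the sides of $D$. Near the upper ridge, a phase for $K$ is $\min\{h(z),h(z-T)+p_+\}$, and similarly near the lower one.

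If $\alpha_+=0$, then $e_+=T$ and $F_*=0$. The argument above still applies for $0\le y<\sin\tau$. The upper ridge is now the arc of $\{h(z)=y+n\cos\sigma\}$ from $n$ to $T$. It lies below the segment $[0,T)$, on which $F<0$. The lower ridge is as before. We define $K$ as above for $z\cdot\nu<0$ and put $K=\pm T$ for $z\cdot\nu\ge0$. The definitions match because $\nabla H=T$ on $(0,T)$.

In both cases $K\to\pm e_+$ as $z\cdot\nu\to\infty$ and $K\to\pm e_-$ as $z\cdot\nu\to-\infty$, uniformly. There are three walls in each period:
\begin{itemize}
\item the valley $[0,n]$, with gradients $e^{\pm i\sigma}$;
\item the upper ridge, whose gradients have angles in $[\sigma,\pi/2]$;
\item the lower ridge, whose gradients have angles in $[-\pi/2,-\sigma]$.
\end{itemize}
They meet at $n$, which is a concave disclination. At each of the \emph{vertices} $P=0$ and $P=n$, the function $\theta-\theta(P)$ changes sign when continued once around $P$. We call
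$$
\ell(K)=\int_{\text{walls in one period}}\kappa(a)\,d\mc H^1
$$
the \emph{line energy} of $K$.

\subsection{Energy estimates}

\begin{proposition}\label{prop:upper}
For every $\delta>0$ and all large $L$ there is $k\in\mc A_L$, equal to $k^\pm$ for large $\pm y$, with $\mc F[k]\le L(\ell(K)+\delta)$. The same holds for a straight wall of half-angle $\alpha<\pi/2$, with $\kappa(\alpha)$ in place of $\ell(K)$.
\end{proposition}

For single-valued phases on bounded domains, general results of this type are in \cite{CDL,P}. We give a direct proof, since the vertices and the unbounded ridges need attention.

\begin{proof}
Rescale the period to one and put $\mu=1/L$. Then $\mc F/L$ is the integral over a period of $\mu(\Delta\theta)^2+\mu^{-1}w(|\nabla\theta|)^2$. Constants may depend on the angles.

\emph{Step 1: the walls.} Near a wall, $\pm\theta=f+|g|$, where $f\pm g$ are $C^{1,1}$ solutions of the eikonal equation. Thus $\nabla f\perp\nabla g$, $|\nabla f|=\cos a$ and $|\nabla g|=\sin a$. We replace $|g|$ by $\mu\Psi(g/\mu)$, where the profile $\Psi$ is smooth and even, $|\Psi'|\le1$, and $\Psi(\xi)=|\xi|$ for large $|\xi|$. On a compact part of the wall this changes $\theta$ in a layer of width $O(\mu)$. As $\mu\to0$, the energy of the layer per unit length tends to
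$$
\int_\R\Big[\sin^4a\,\Psi''^2+w\Big(\sqrt{\cos^2a+\sin^2a\,\Psi'^2}\Big)^2\Big]\frac{d\xi}{\sin a}.
$$
Truncating the knee shows that this can be made arbitrarily close to $\kappa(a)$. This proves the statement about straight walls.

Fix a large $t_0$. Divide the walls in $\{|z\cdot\nu|\le t_0\}$ into finitely many arcs, on each of which a single profile is nearly optimal. Beyond $t_0$ use one profile that does not depend on $t_0$ or $\delta$. Pass from one profile to the next by smooth convex combinations over short arcs, fixed independently of $\mu$. Derivatives of the coefficients add $O(\mu)$ to $\nabla\theta$ and $O(1)$ to $\nabla^2\theta$, so they do not affect the limit. If the short arcs are short enough, the layers in $\{|z\cdot\nu|\le t_0\}$ cost at most $\ell(K)+\delta/2+o(1)$.

\emph{Step 2: the far field.} We treat the upper end when $\alpha_+>0$. The lower end is the same. For large $t=z\cdot\nu$, the phase in $D$ is $\min\{|z|,|z-T|+p_+\}$. Here $\sin a$ and $T\cdot\nabla F$ are comparable to $1/t$, and so is $|F|$ on the sides of $D$. The layer therefore has width $O(\mu t)$, and it stays inside $D$ for $t\le2R$, where $R=\mu^{-1/2}$. In the layer,
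$$
1-|\nabla\theta|^2=O(t^{-2}),\qquad|\nabla^2\theta|\le C(t^{-1}+\mu^{-1}t^{-2}).
$$
Its energy for $t_0\le t\le2R$ is at most
$$
C\int_{t_0}^{2R}(\mu t^{-2}+\mu^{-1}t^{-4})\,\mu t\,dt\le Ct_0^{-2}+o(1).
$$
For $R\le t\le2R$, the periodic function $u=\theta-e_+\cdot z$ satisfies
$$
|u|+|\nabla u|\le C/R,\qquad|\nabla^2u|\le C,\qquad 2e_+\cdot\nabla u=|\nabla\theta|^2-1-|\nabla u|^2=O(R^{-2}).
$$
Replace $u$ by $\chi(t/R)u$, where $\chi$ falls smoothly from $1$ to $0$ on $[1,2]$. We still have $1-|\nabla\theta|^2=O(R^{-2})$, so this region costs $O(\mu R+\mu^{-1}R^{-3})=O(\mu^{1/2})$.

\emph{Step 3: the cores.} The walls leave a vertex $P$ in distinct directions. For large $C_0$, Step 1 therefore defines disjoint layers outside the disc $|z-P|<C_0\mu$. Put $\zeta=(z-P)/(C_0\mu)$ and $u=(\theta-\theta(P))/(C_0\mu)$. On $1\le|\zeta|\le3$, the function $u$ changes sign around the origin, is bounded in $C^{1,1}$, and has $|\nabla u|$ bounded below, uniformly in $\mu$. Replace it by
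$$
\chi_1u+\chi_2\operatorname{Re}(A\zeta^{3/2}).
$$
Here $\chi_1$ rises from $0$ to $1$ on $1\le|\zeta|\le2$, $\chi_2$ falls from $1$ to $0$ on $2\le|\zeta|\le3$, and $A$ lies in a small fixed disc centered at $0$. The gradient of this function is a director field whose derivative is bounded in $L^2$. It stays away from zero on $2\le|\zeta|\le3$. Since $w(r)\le C+2|\log r|$ for bounded $r$, the average of $w^2$ over $A$ is at most $C(1+\log^2|\zeta|)$ on $|\zeta|\le2$. So for some $A$ the core costs $O(\mu)$.

Everywhere else $|\nabla\theta|=1$ and $|\nabla^2\theta|\le1/\operatorname{dist}(z,\Z T)$, which costs $O(\mu|\log\mu|)$. It remains to choose first $t_0$ and then $L$ large.
\end{proof}

\begin{remark}
Suppose that $Lp_\pm\in2\pi\Z$. The unscaled phase then takes values in $\pi\Z$ at all the vertices, so $\cos\theta$ is single-valued. Such $L$ can be taken arbitrarily large when $p_+$ and $p_-$ are commensurable, in particular for symmetric and perpendicular boundaries. In these cases our results also hold if one admits only fields that come from a single-valued pattern $\cos\theta$.
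\end{remark}

\section{Lower bound}\label{sec:lower}

We write $\E\Sigma$ for the symmetric part of the derivative of a map $\Sigma:\R^2\to\R^2$, and $\|\cdot\|$ for the operator norm.

\begin{defn}
A \emph{calibration} is a Lipschitz map $\Sigma:\R^2\to\R^2$ such that $\|\E\Sigma\|\le2v$ almost everywhere, for some bounded continuous function $v$ with $v(k)\le w(|k|)$.
\end{defn}

If $\Sigma$ is a calibration, so is each rotated copy $e^{-i\tau}\Sigma(e^{i\tau}k)$.

\begin{lemma}\label{lem:det}
If $k\in\mc A_L$ and $b$ is a bounded even Borel function, then $\int b(k)\det\nabla k=0$.
\end{lemma}

\begin{proof}
It suffices to show that the image under $m$ of the finite signed measure $\det\nabla m\,dx\,dy$ vanishes. Write $\phi\in C_c^\infty(\R^2)$ as $\partial_1G$ with $G$ bounded, smooth and Lipschitz. Then $\phi(m)\det\nabla m=\det\nabla(G(m),m_2)$. For a cutoff $\chi_R=\chi(y/R)$, integration by parts gives
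$$
\Big|\int\chi_R\,\phi(m)\det\nabla m\Big|\le\|G\|_\infty\|\nabla\chi_R\|_{L^2}\|\nabla m\|_{L^2},
$$
which tends to zero as $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\Sigma$ is an even calibration and $k\in\mc A_L$, then
$$
\mc F[k]\ge L\big(\Sigma_2(k^+)-\Sigma_2(k^-)\big)+\int_{\mc S_L}w(|k|)^2-v(k)^2 .
$$
If $k$ is an $H^1_{loc}$ vector field with limits $k^\pm$, then $\Sigma$ need not be even.
\end{proposition}

\begin{proof}
Let $M$ and $B$ be symmetric $2\times2$ matrices with $\|M\|\le2v$, and let $B$ have eigenvalues $\lambda_1,\lambda_2$. Write $M=tI+M_0$ with $M_0$ traceless, so that $\|M\|=|t|+\|M_0\|$. Put $b=\|M_0\|/\|M\|\in[0,1]$, with $b=0$ if $M=0$. Then
\begin{align}
M:B&\le2v\big((1-b)|\lambda_1+\lambda_2|+b|\lambda_1-\lambda_2|\big)\notag\\
&\le v^2+(1-b)(\lambda_1+\lambda_2)^2+b(\lambda_1-\lambda_2)^2
=v^2+(\tr B)^2-4b\det B.\label{eq:alg}
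\end{align}

Let $\Sigma^\eta$ and $v^\eta$ be radial mollifications, so that $\|\E\Sigma^\eta\|\le2v^\eta$. As $\Sigma^\eta$ is smooth and even, $\Sigma^\eta(k)$ is a $C^1$ Lipschitz function of $m$. The chain rule, the symmetry of $\nabla k$ and \eqref{eq:alg} give
$$
\dv\Sigma^\eta(k)=\E\Sigma^\eta(k):\nabla k\le v^\eta(k)^2+(\dv k)^2-4b_\eta(k)\det\nabla k ,
$$
where we may take $v$ even, and $b_\eta$ is even with values in $[0,1]$. Let $\chi(y)$ equal $1$ for $|y|\le Y$, vanish for $|y|\ge Y+1$, and be linear in between. By Lemma~\ref{lem:det},
$$
-\int\chi'\,\Sigma_2^\eta(k)\le\int\chi\big(v^\eta(k)^2+(\dv k)^2\big)+4\int(1-\chi)|\det\nabla k| .
$$
Let $\eta\to0$, and then $Y\to\infty$. For a vector field, use $k$ in place of $m$ here and in Lemma~\ref{lem:det}.
\end{proof}

We now construct the calibration. The case $N=3$ is the one that applies to directors. The case $N=2$ is needed only for Theorem~\ref{thm:period}.

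\begin{lemma}\label{lem:cal}
Let $N\in\{2,3\}$ and $\omega=\pi/(2N)$. There is a calibration $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma(e^{2i\omega}k)=-e^{2i\omega}\Sigma(k)$, $\ \Sigma(\bar k)=\overline{\Sigma(k)}$, and $\Sigma(e^{i\omega})\cdot e^{i\omega}=0$.
\item[(ii)] $\frac d{ds}\Sigma(e^{is})=\lambda(s)e^{is}$, where $\lambda(s+2\omega)=-\lambda(s)$ and, with $\rho(r)=-rw'(r)$,
\begin{equation}\label{eq:lambda}
\lambda(s)=2\int_0^s\rho\Big(\frac{\cos s}{\cos u}\Big)du\qquad(|s|\le\omega).
\end{equation}
\item[(iii)] $\Sigma_2(e^{ia})-\Sigma_2(e^{-ia})=\kappa(a)$ for $0\le a\le\omega$.
\item[(iv)] If $N=3$, then $\Sigma$ is even, and we may take $v(0)<w(0)$.
\item[(v)] If $N=3$ and $\Sigma$ is built from $w_{\log}$, then $\frac34\Sigma$ is a calibration for every strain.
\end{enumerate}
\end{lemma}

For $|s|\le\omega$, formula \eqref{eq:lambda} gives $\lambda=2\sin2s$ for $w_{CN}$ and $\lambda=4s$ for $w_{\log}$.

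\begin{proof}
Let $r_0=\cos\omega$. Define $\tilde w=w$ on $[r_0,1]$, and continue it to $[0,r_0]$ in a $C^1$ way with $\tilde w'/r$ constant. Then $\tilde w\le w$, and $|\tilde w''|\le-\tilde w'/r$ still holds. Put $v(k)=\tilde w(|k|)$ for $|k|\le1$, and $v(k)=2(1-1/|k|)$ for $|k|\ge1$.

\emph{Step 1: one sector.} On $S=\{re^{is}:r\le1,\ |s|\le\omega\}$ we have, off the circle $r=r_0$,
\begin{equation}\label{eq:concave}
v_{qq}+v_{pp}=\tilde w''+\frac{\tilde w'}r\le0,\qquad
v_{qq}-v_{pp}=\Big(\frac{\tilde w'}r-\tilde w''\Big)\cos2s\le0 .
\end{equation}
Define on $S$
$$
V(p,q)=2\int_0^q(q-t)\,v(p,t)\,dt+g(p),\qquad\Sigma=(-V_p,V_q).
$$
Then $\E\Sigma=\operatorname{diag}(-V_{pp},2v)$. We take $g(0)=g'(0)=0$, and choose $g''(p)$ so that
\begin{equation}\label{eq:edge}
V_{pp}=2v\tan^2\omega\quad\text{at the two ends of each vertical section of }S .
\end{equation}
This is possible because $V$ and $v$ are even in $q$, and it gives $V\in C^2(S)$. By \eqref{eq:concave}, the functions $2v\pm V_{pp}$ are concave in $q$. By \eqref{eq:edge}, they are nonnegative at the ends of each section. Hence $|V_{pp}|\le2v$, and $\|\E\Sigma\|\le2v$ on $S$.

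\emph{Step 2: the disc.} Along the edges $s=\pm\omega$, the radial component of $\Sigma$ has derivative $-V_{pp}\cos^2\omega+2v\sin^2\omega=0$. Since $\Sigma(0)=0$, this component vanishes on both edges. Together with $\Sigma(\bar k)=\overline{\Sigma(k)}$, this gives $\Sigma(re^{i\omega})=-e^{2i\omega}\Sigma(re^{-i\omega})$. The first rule in (i) therefore extends $\Sigma$ continuously to the disc, and the bound on $\E\Sigma$ is preserved. Applying the rule $N$ times gives $\Sigma(-k)=(-1)^{N+1}\Sigma(k)$.

\emph{Step 3: the circle.} On the arc of $S$ we have $v=0$, so $\E\Sigma=0$ and the derivative of $\Sigma$ is multiplication by $iV_{pq}$. This gives (ii) with
$$
\lambda(s)=-V_{pq}(e^{is})=-2\int_0^{\sin s}v_p(\cos s,t)\,dt .
$$
The substitution $t=\cos s\tan u$ turns this into \eqref{eq:lambda}. As $\lambda$ is odd, its antiperiodic extension is continuous. Property (iii) follows by integrating $\partial_q\Sigma_2=2v$ along the chord $p=\cos a$, on which $v=w$.

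By \eqref{eq:w}, $\rho(1)=2$ and $0\le r\rho'\le2\rho\le4$. Differentiating \eqref{eq:lambda} gives $4-8s\tan s\le\lambda'(s)\le4$ for $|s|\le\omega$. Since $\omega\le\pi/4$, we conclude that $|\lambda'|\le4$.

\emph{Step 4: the exterior.} For $r\ge1$ put
$$
\Sigma(re^{is})=\Sigma(e^{is})-(r-1)\lambda(s)\,ie^{is}.
$$
This map is Lipschitz. In the frame $(e^{is},ie^{is})$ it has $\E\Sigma=\operatorname{diag}\big(0,-(1-1/r)\lambda'\big)$, so $\|\E\Sigma\|\le2v$. Thus $\Sigma$ is a calibration.

\emph{Step 5: the origin.} Let $N=3$. Then $V_{pp}(0)=\frac23v(0)$, so $|V_{pp}|\le v$ on $S\cap\{p\le p_1\}$ for some small $p_1>0$. Take a smooth $\chi(p)\ge0$ with $\chi(0)=1$ that vanishes for $p\ge p_1$. Define $V$ again, with $v-\eta\chi(p)$ in place of $v$ in the integral and in \eqref{eq:edge}. Step 2 is unaffected. For $p\ge p_1$, the component $\Sigma_2$ is unchanged and $\Sigma_1$ changes by a constant. This constant is zero, because the radial component still vanishes on the edges. For $p\le p_1$, the entries of $\E\Sigma$ become $-V_{pp}+O(\eta)$ and $2v-2\eta\chi$. For small $\eta>0$ we may therefore lower $v$ near the origin, which proves (iv).

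Finally, for $w_{\log}$ and $N=3$ we have $-\tilde w'/r\le2/r_0^2=8/3$. Hence $\frac34\tilde w\le1-r^2$, which proves (v).
\end{proof}

\section{Exact results}\label{sec:exact}

From now on $\Sigma$ is the calibration with $N=3$. Let $K$ be a sharp zipper with $\sigma=\pi/6$, in the coordinates of sec.~\ref{sec:sharp}. Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\begin{equation}\label{eq:sandwich}
\big(\Sigma(e_+)-\Sigma(e_-)\big)\cdot\nu\le\gamma\le\ell(K).
\end{equation}
We compare the two sides by computing $\dv\Sigma(K)$. Off the walls, $K=\pm e^{is}$ is curl-free, so $\dv\Sigma(K)=\lambda(s)\,e^{is}\cdot\nabla s=0$. Across a wall with gradients $e^{i(\beta\pm a)}$, the normal component of $\Sigma(K)$ jumps by
\begin{equation}\label{eq:J}
J=\pm\int_{-a}^a\lambda(\beta+s)\sin s\,ds,
\end{equation}
with the sign $+$ for a valley and $-$ for a ridge. The vertices contribute nothing, since $\Sigma(K)$ is bounded. By the divergence theorem,
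\begin{equation}\label{eq:flux}
\big(\Sigma(e_+)-\Sigma(e_-)\big)\cdot\nu=\int_{\text{walls in one period}}J\,d\mc H^1 .
\end{equation}
The valley has its angles in $[-\pi/6,\pi/6]$. The ridges have theirs in the two adjacent sectors, where $\lambda(s)=-\lambda(s\mp\pi/3)$. This change of sign cancels the one in \eqref{eq:J}. Consequently $J=\kappa(a)$ on a wall of $K$ in each of two situations:
\begin{enumerate}
\item[(A)] $w$ is any strain and $\beta\in\{0,\pm\pi/3\}$, by Lemma~\ref{lem:cal}(iii);
\item[(B)] $w=w_{\log}$ and $\beta$ is arbitrary, because $\lambda$ is affine on each sector, with slope $\pm4$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $w=w_{\log}$. By Lemma~\ref{lem:cal}(i) and (ii), $\Sigma(e^{is})=4(1-is)e^{is}-8/\sqrt3$ for $|s|\le\pi/6$. Hence
$$
\Sigma(e^{is})=-4\Big(1-i\Big(s-\frac\pi3\Big)\Big)e^{is}+\frac8{\sqrt3}e^{i\pi/3}\qquad\Big(\frac\pi6\le s\le\frac\pi2\Big).
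$$
Whenever \eqref{eq:cond} holds with $\sigma=\pi/6$, it follows that
$$
\pm\Sigma(e_\pm)\cdot\nu=4\Big(s_\pm-\frac\pi3\Big)\cos\alpha_\pm-4\sin\alpha_\pm+\frac8{\sqrt3}\sin\Big(\frac\pi3\mp\tau\Big).
$$
The sum of these two expressions is $Z(\alpha_+,\alpha_-)$. By \eqref{eq:flux} and (B), both sides of \eqref{eq:sandwich} equal $Z$.

The inequality $\cos\alpha_-<\sqrt3\sin\alpha_+$ is equivalent to $\sin\tau>\sin(\pi/6-\alpha_+)$, that is, to $s_+>\pi/6$. In this case \eqref{eq:cond} holds, and $\gamma=Z=\Gamma$.

Suppose instead that $\cos\alpha_-\ge\sqrt3\sin\alpha_+$. Then $\alpha_+\le\pi/6$. If $\alpha_+=\alpha_-=\alpha$, Lemma~\ref{lem:cal}(iii) shows that the knee is optimal. This is the claim, because $Z(\alpha,\pi-\alpha)=0$.

If $\alpha_+<\alpha_-$, the pair $(\alpha_+,\pi-\alpha_-)$ satisfies \eqref{eq:norm}. Its angle $\tau$ obeys
$$
\sin\tau=\tfrac12(\cos\alpha_++\cos\alpha_-)\ge\sin(\pi/6+\alpha_+).
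$$
So \eqref{eq:cond} holds for this pair, and $[\tau-\alpha_+,\tau+\alpha_+]\subset[\pi/6,\pi/2]$. The smoothed zipper for this pair is constant outside a strip. Above that strip we insert a smoothed straight ridge, parallel to $T$, which leads from $e^{i(\tau+\alpha_+)}$ to $e^{i(\tau-\alpha_+)}$. This adds $\kappa(\alpha_+)$ to the upper bound. By \eqref{eq:J}, the change of the upper limit adds the same amount to the lower bound. The resulting boundary has angles $(\pi-\alpha_+,\pi-\alpha_-)$, so it is the mirror image of the given one. Thus $\gamma=\Gamma$ in all cases.

For $\alpha\ge\pi/6$, the difference $\kappa_{\log}(\alpha)-\Gamma(\alpha,\alpha)$ vanishes at $\pi/6$ and has derivative $16(\alpha-\pi/6)\sin\alpha$. So the knee is not a minimizer for $\alpha>\pi/6$.

For a general strain, the same test fields give $\gamma\le\Gamma$, because $\kappa\le\kappa_{\log}$. Lemma~\ref{lem:cal}(v) gives $\gamma\ge\frac34\Gamma$.
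\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cn}]
(a) For every strain, this follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:cal}(iii).

(c) Take $\sigma=\pi/6$. Here $\tau=\pi/6$, $n=1/\sqrt3$ and $p_-=0$. The upper ridge is the segment from $n$ to $T$. It has direction $\pi/3$, length $1/\sqrt3$ and half-angle $\pi/6$. By symmetry, the lower ridge lies on the perpendicular bisector of $[0,T]$ and has direction $-\pi/3$. At distance $t\ge1/(2\sqrt3)$ from $T/2$, its half-angle is $\min\{\pi/6,\operatorname{arccot}2t\}$. So (A) applies to all three walls, and $\gamma=\ell(K)$ for every strain. Each wall has half-angle $\pi/6$ over a length $1/\sqrt3$, and on the rest of the lower ridge $t=\frac12\cot a$. This gives \eqref{eq:perp}. For $w_{CN}$ its value is $\frac1{\sqrt3}+\frac43(1-\frac{\sqrt3}2)=\frac43-\frac1{\sqrt3}$.

For the other two parts we use symmetric zippers, with $T=1$ and $n=\cos\alpha/\cos\sigma$. Each ridge begins with a segment of half-angle $a_0=\pi/4-\sigma/2$. It continues as a parabola between a fan and a plane wave. The distance to the focus is $r=b/(2\sin^2a)$ for a constant $b$, and the length element is $2r|da|/\sin a$. So the parabola costs at most $\frac83ba_0$. In both cases below $b\to0$, and the parabola reaches the second fan at a height of order $1/b$. From there on $a=O(1/y)$, and the rest of the ridge costs $O(b^2)$.

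(b) Fix $\alpha$ and let $\sigma\uparrow\alpha$, so that $d=1-n\downarrow0$. The segment ends on the line $x=1$ and has length $d/\sin a_0$. The parabola has $b=d\cos\sigma$. Hence
$$
\tfrac38\,\ell(K)\le(1-d)\sin^3\sigma+d\Big[1-\sin\sigma+\Big(\frac\pi2-\sigma\Big)\cos\sigma\Big]+O(d^2).
$$
Since $\sigma=\alpha-d\cot\alpha+O(d^2)$, the right side equals
$$
\sin^3\alpha-d\Big[\big(4\sin\alpha-2\sin^3\alpha-1\big)-\Big(\frac\pi2-\alpha\Big)\cos\alpha\Big]+O(d^2).
$$
The first term in the bracket is concave in $\sin\alpha$, and it exceeds $0.85$ at $33^\circ$ and at $90^\circ$. The second term is decreasing in $\alpha$, and it is less than $0.84$ at $33^\circ$. So the bracket is positive on $[33^\circ,90^\circ)$, and (b) follows for small $d$.

(d) Take $\sigma=\pi/6$, so that $n=2\epsilon/\sqrt3$. For small $\epsilon$, the segment ends on the ray $\R_+e^{i\pi/6}$ and has length $n$. The parabola is $|z|=y+\epsilon$, with $b=\epsilon$. As $\kappa(\pi/6)=1/3$, we get $\ell(K)\le n+\frac{8\pi}9\epsilon+O(\epsilon^2)$. For the lower bound, Lemma~\ref{lem:cal} gives $\Sigma_2(i)=0$ and $\lambda(\pi/2)=-\sqrt3$. Therefore
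$$
\gamma\ge2\Sigma_2(e^{i\alpha})=-2\int_\alpha^{\pi/2}\lambda(s)\sin s\,ds=2\sqrt3\,\epsilon+O(\epsilon^2).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
In the stated cases, $\gamma$ equals the lower bound given by a rotated or reflected copy of $\Sigma$. The first inequality follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:cal}(iv).

Next let $k\in\mc A_L$ be an $H^1_{loc}$ vector field. By the Poincar\'e inequality, it tends to one of $\pm k^+$ at the upper end and to one of $\pm k^-$ at the lower end. It is curl-free, so the mean of its first component over a period does not depend on $y$. Thus $|p_+|=|p_-|$. By \eqref{eq:norm}, there is no such field unless $\alpha_+=\alpha_-=\alpha$. In that case $w=w_{\log}$ and $\alpha>\pi/6$, and after a change of sign the limits are $e^{\pm i\alpha}$. The calibration with $N=2$ now gives
$$
\frac{\mc F[k]}L\ge8\int_0^\alpha\min\Big\{s,\frac\pi2-s\Big\}\sin s\,ds
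>8\int_0^\alpha\min\Big\{s,\frac\pi3-s\Big\}\sin s\,ds=\gamma .
$$
This proves the statement about vector fields.

Finally, suppose that $\mc F[k]=L\gamma$ for some $k\in\mc A_L$. By the first inequality, $|k|\ge r_1$ almost everywhere. Every map in $H^1_{loc}(\R^2;S^1)$ has a real lifting in $H^1_{loc}$ \cite{BZ}. So $m=|m|e^{2i\varphi}$ with $\varphi\in H^1_{loc}(\R^2)$. The difference $\varphi(x+L,y)-\varphi(x,y)$ is a constant in $\pi\Z$, and it is zero because $\varphi_x\in L^2(\mc S_L)$. Hence the director field is represented by the $H^1_{loc}$ vector field $|m|e^{i\varphi}$ on $\mc S_L$. This contradicts the previous paragraph.
\end{proof}

\end{document}
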